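# Monadic second-order logic modulo bisimulation on Stone spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descriptive models are the transition systems on Stone spaces that arise as duals of modal algebras. We prove the Janin–Walukiewicz theorem for them: a formula of monadic second-order logic is bisimulation invariant over descriptive models iff it is equivalent over them to a formula of the modal $\mu$-calculus. The translation is effective. The theorem fails over point-generated descriptive models, and so does its expected analogue for global bisimulation. In both cases the invariant fragment is exactly the Boolean closure of the $\mu$-calculus and of assertions that regular programs are well-founded. We also treat converse modalities, and show that the theorem fails for transitive models and for quantification over clopen sets.

## 1. Introduction

Stone duality turns the algebraic semantics of modal logic into transition systems whose states form a compact, zero-dimensional Hausdorff space. These *descriptive models* include all finite models and all canonical models [4]. Their frames are the coalgebras of the Vietoris functor on Stone spaces [11]. This paper asks which formulas of classical logic express behavioural properties of such systems.

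Over arbitrary models, the bisimulation-invariant fragment of first-order logic is modal logic, by van Benthem's theorem [4]. That of monadic second-order logic (MSO) is the modal $\mu$-calculus, by the theorem of Janin & Walukiewicz [9]. Such results do not pass automatically to a smaller class of models, since more formulas may be invariant there. The first-order theorem was proved for finite models by Rosen [14] and for descriptive models by Bezhanishvili & Henke [2]. The second-order theorem was proved for finite models by Colcombet, Doumane & Kuperberg [6]. To our knowledge the remaining case, MSO over descriptive models, has been open.

The obstacle is compactness. Janin & Walukiewicz evaluate an invariant formula on a tree. But a descriptive model with an infinite path also has an infinite *backward* path, so it is neither a tree nor a forest. Compactifying a tree adds limit states, and MSO can quantify over arbitrary sets of them.

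Our first aim is to show that these states add no expressive power modulo bisimulation (Theorem 3.6). We arrange for them to form a descriptive model of their own, which a fixed disjoint summand then absorbs.

Our second aim is to determine what happens when no summand may be added. This is the case when the model must be generated by its initial state, or when bisimulations must cover all states. The limit states then do add expressive power, and we characterize it exactly: one can additionally assert that a regular program is well-founded (Theorem 4.5).

**Outline.** Section 2 introduces descriptive models and states the known results we use. Section 3 constructs a compact unfolding and proves the main theorem. Section 4 applies that unfolding to generated models, global bisimulation and converse modalities, and marks the limits of the results. Section 5 discusses related work and Section 6 concludes.

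## 2. Descriptive models and their logics

### 2.1 Models and bisimulation

Fix finite sets $\mathit{Act}$ of actions and $\mathit{Prop}$ of propositions.

**Definition 2.1.**

1. A *model* $M$ consists of a set $X$ of states, relations $R_a\subseteq X\times X$ for $a\in\mathit{Act}$, and sets $P_p\subseteq X$ for $p\in\mathit{Prop}$. We write $R_a[x]$ for the set of $a$-successors of $x$, and put
$$\langle a\rangle U=\{x\mid R_a[x]\cap U\neq\emptyset\},\qquad [a]U=\{x\mid R_a[x]\subseteq U\}.$$
2. $M$ is *descriptive* if $X$ is a Stone space, each $P_p$ is clopen, each $R_a[x]$ is closed, and $\langle a\rangle U$ is clopen whenever $U$ is.
3. A pointed descriptive model $(M,x)$ is *generated* if the states reachable from $x$, in zero or more steps, are dense in $X$.
4. We write $\sim$ for ordinary bisimilarity. Two models are *globally bisimilar* if every state of either is bisimilar to a state of the other. For pointed models the distinguished states must also be bisimilar.
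5. A *backward path* consists of states $x_i$ and actions $a_i$, for $i\in\mathbb N$, with $x_{i+1}R_{a_i}x_i$ for all $i$.
6. A *component* is a class of the equivalence relation generated by all transitions, viewed as a model.

We write $\sqcup$ for disjoint union and allow empty summands.

**Remark 2.2.** We use the following standard properties.

1. In a descriptive model each $R_a$ is closed in $X\times X$. Indeed, if $y\notin R_a[x]$, take a clopen $U\ni y$ that misses $R_a[x]$. Then $(X\setminus\langle a\rangle U)\times U$ is a neighbourhood of $(x,y)$ that misses $R_a$.
2. Finite disjoint unions of descriptive models are descriptive. So is any closed, successor-closed subset of a descriptive model, since its clopens are traces of clopens.
3. Between descriptive models, bisimilarity coincides with modal equivalence [1]. Modal formulas define clopen sets, so $\sim$ is closed in the product of the two spaces.

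**Example 2.3.** Let there be one action $a$. Give $\omega+1$ its order topology and the transitions $n+1\to n$ and $\omega\to\omega$. Add an isolated state $r$ with a transition to every element of $\omega+1$. The resulting model $W$ is descriptive, and $(W,r)$ is generated.

### 2.2 Monadic second-order logic and the $\mu$-calculus

Both logics have their standard semantics in the underlying model: set quantifiers and fixed points range over all sets of states. Every $\mu$-formula is bisimulation invariant and is expressible by an MSO formula $\varphi(x)$. We call $\varphi(x)$ *invariant over* a class of pointed models if it has the same value on any two bisimilar members of that class.

**Example 2.4.** Let there be one action, and let $\varphi(x)$ say that an infinite path starts at $x$ and that the model has a backward path. This formula distinguishes $(\mathbb N,n\mapsto n+1)$ from a one-state loop, so the theorem of [9] does not apply to it.

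Yet it is invariant over descriptive models. If such a model has an infinite path, then the closed sets
$$\{\bar y\in X^{\mathbb N}\mid y_{i+1}R_ay_i\text{ for all }i<n\}$$
are non-empty and decreasing, so they have a common point. Thus $\varphi$ is equivalent to $\nu Z.\langle a\rangle Z$ over descriptive models.

The *$q$-type* of a model, possibly with distinguished states, is the set of MSO formulas of quantifier rank at most $q$ that it satisfies. For a fixed number of distinguished states there are finitely many $q$-types, and each is defined by a single formula. We need three instances of the composition method.

**Proposition 2.5** ([15]; see also [12]).

1. For each $q$ there is $N\geq1$ with the following property. The $q$-type of a disjoint union of one pointed model and any family of unpointed models is determined by the $q$-type of the pointed summand and the number of other summands of each $q$-type, counted up to $N$.
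2. From $\varphi(x)$ one can compute MSO formulas $\varphi_1(x),\dots,\varphi_m(x)$ such that for every model $U$ there is a $j$ with
$$T\sqcup U,t\models\varphi\quad\text{iff}\quad T,t\models\varphi_j$$
for all pointed models $(T,t)$.
3. Form a model from a disjoint family of models, each with two distinguished states, by adding a prescribed pattern of transitions between distinguished states of different summands. Its $q$-type depends only on that pattern and the $q$-types of the summands. This remains true if some of those states are kept as distinguished states.

The *$\omega$-expansion* $T(M,x)$ is the tree of all sequences
$$x\,(a_1,k_1,x_1)\cdots(a_n,k_n,x_n)$$
with $k_i\in\mathbb N$ and $xR_{a_1}x_1\cdots R_{a_n}x_n$. Its root is $x$. An $a$-transition appends a triple with action $a$, and propositions are read from the last state.

The next proposition is the automata-theoretic core of the Janin–Walukiewicz theorem. It assumes no invariance.

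**Proposition 2.6** ([9]; see also [19]). From every MSO formula $\psi(x)$ one can compute a $\mu$-formula $\psi^\bullet$ such that, for every pointed model,
$$M,x\models\psi^\bullet\quad\text{iff}\quad\psi\text{ holds at the root of }T(M,x).$$

Finally, every satisfiable $\mu$-formula has a finite model [10], and satisfiability is decidable [17].

## 3. The invariant fragment over descriptive models

We embed the $\omega$-expansions of a descriptive model in a compact space of histories. We then show that an invariant formula cannot exploit the limit points of that space.

### 3.1 The space of histories

Our construction is a variant of the descriptive unravelling of [2, 8]. Histories carry copy numbers from $K=\omega+1$, a countably infinite Stone space. They also carry a clock in the Stone space $\mathbb Z_2$ of $2$-adic integers. The clock prevents periodic histories from forming cycles, which MSO could detect.

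**Definition 3.1.** Let $M$ be descriptive, and let $\Lambda$ be the Stone space
$$(X\times\mathit{Act}\times K)\ \sqcup\ X\ \sqcup\ \{*\}.$$
The *state* of a letter $(x,a,k)$ or $x$ is $x$.

1. A *history* is a sequence $h\in\Lambda^{\mathbb N}$, read from the present into the past, such that $h_0\ne *$ and, for all $i$:
   - if $h_i=(x,a,k)$, then $h_{i+1}$ has a state $y$ with $yR_ax$;
   - if $h_i\in X\sqcup\{*\}$, then $h_{i+1}=*$.

   It is *finite* if it contains $*$, and *infinite* otherwise.
2. The states of the model $\widehat M$ are the pairs $(h,z)$ of a history and an element of $\mathbb Z_2$, with the topology inherited from $\Lambda^{\mathbb N}\times\mathbb Z_2$. Let $\pi(h,z)$ be the state of $h_0$. Propositions are pulled back along $\pi$, and the transitions are
$$(h,z)\ \xrightarrow{\ a\ }\ \bigl((y,a,k)h,\ z+1\bigr)\qquad\text{for }\pi(h,z)R_ay\text{ and }k\in K.$$
3. $\Omega(M)$ is the submodel of states with an infinite history.

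**Lemma 3.2.** The model $\widehat M$ is descriptive. The map $\pi$ is onto and its graph is a bisimulation.

*Proof.* By Remark 2.2(1), the conditions on histories are closed, so $\widehat M$ is a Stone space. The map $\pi$ is continuous, so propositions are clopen. The $a$-successors of $(h,z)$ are a continuous image of the compact set $R_a[\pi(h,z)]\times K$, and so form a closed set.

Separate the first letter of a history from its tail and the clock. By compactness, every clopen of $\widehat M$ is a finite union of traces of rectangles $U\times V$, where $U\subseteq\Lambda$ and $V\subseteq\Lambda^{\mathbb N}\times\mathbb Z_2$ are clopen. The set
$$U_a=\{y\mid (y,a,k)\in U\text{ for some }k\in K\}$$
is a projection of a clopen subset of $X\times K$. It is therefore open and compact, hence clopen. Now $(h,z)$ has an $a$-successor in $U\times V$ iff
$$\pi(h,z)\in\langle a\rangle U_a\quad\text{and}\quad(h,z+1)\in V.$$
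This is a clopen condition, so $\widehat M$ is descriptive. The claims about $\pi$ are immediate from the definition. ∎

**Remark 3.3.**

1. Each state of $\widehat M$ has at most one incoming transition. It has one exactly when $h_0$ is a triple, and its predecessor is then $(h_1h_2\cdots,z-1)$. Thus the predecessor map is continuous on a clopen domain, and two states lie in the same component iff they have a common ancestor.
2. The states reachable from $u=(h,z)$ have the form $(wh,z+|w|)$. The clock determines $|w|$, so different words $w$ give different states. As $K$ is countably infinite, these states form a copy of $T(M,\pi(u))$.
3. The set $\Omega(M)$ is closed and is a union of components. The other components are the trees with roots $((y,*,*,\dots),z)$, one for each $y\in X$ and $z\in\mathbb Z_2$.

### 3.2 The closure of a tree

For $x\in X$ put $\hat x=((x,*,*,\dots),0)$. Let $T_x\cong T(M,x)$ be the component of $\hat x$, let $\widehat M_x$ be its closure in $\widehat M$, and put $\Omega_x=\widehat M_x\cap\Omega(M)$.

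**Lemma 3.4.**

1. $\widehat M_x$ and $\Omega_x$ are closed unions of components of $\widehat M$, and hence are descriptive. The pointed model $(\widehat M_x,\hat x)$ is generated and is bisimilar to $(M,x)$.
2. Disregarding topology, $\widehat M_x=T_x\sqcup\Omega_x$.
3. If $(M,x)$ is generated, then every infinite history of $M$ occurs in $\Omega_x$ with some clock value.

*Proof.*

1. Let $u\in\widehat M_x$ have an $a$-successor $v$, and let $U$ be a clopen neighbourhood of $v$. Then $\langle a\rangle U$ is a neighbourhood of $u$ and meets $T_x$. So $U$ meets $T_x$, which proves $v\in\widehat M_x$.

   The predecessor map is continuous on a clopen domain and preserves $T_x$, so it preserves $\widehat M_x$. Hence $\widehat M_x$ is a union of components. The rest follows from Remarks 2.2(2) and 3.3(3) and Lemma 3.2.

2. For each $n$, the states $(h,z)$ with $h_n\in X$ form a clopen set. The trace of $T_x$ on it is given by the closed condition that $h_n=x$ and $z=n$. So taking the closure adds no state with a finite history.

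3. Let $h_i=(x_i,a_i,k_i)$ for all $i$. Fix $n\geq1$ and clopen neighbourhoods $U_i$ of $x_i$ for $i<n$. The set
$$\langle a_{n-1}\rangle\Bigl(U_{n-1}\cap\langle a_{n-2}\rangle\bigl(\cdots\cap\langle a_0\rangle U_0\bigr)\Bigr)$$
is open and contains $x_n$, so it contains a state reachable from $x$. Therefore some history in $T_x$ begins with letters $(y_i,a_i,k_i)$, $i<n$, where $y_i\in U_i$.

   This puts $h$ in the closure of the set of histories occurring in $T_x$. The histories occurring in $\widehat M_x$ form a closed set, being a projection of a compact set. So $h$ is one of them. ∎

### 3.3 Absorbing the limit states

**Lemma 3.5.** For each $q$ there is a descriptive model $U$ such that $(T\sqcup D\sqcup U,t)$ and $(T\sqcup U,t)$ have the same $q$-type, for every descriptive model $D$ and every pointed model $(T,t)$.

*Proof.* Choose one descriptive model for each of the finitely many $q$-types that descriptive models realize. Let $U$ be the disjoint union of $N$ copies of each, with $N$ as in Proposition 2.5(1). This finite union is descriptive. Adding $D$ changes no multiplicity counted up to $N$. ∎

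**Theorem 3.6.** An MSO formula $\varphi(x)$ is invariant over descriptive models iff it is equivalent over them to a $\mu$-formula. Such a $\mu$-formula can be computed from any invariant $\varphi$.

*Proof.* Every $\mu$-formula is invariant. Conversely, let $\varphi$ be invariant and of rank $q$. Take $U$ from Lemma 3.5, and take $\varphi_j$ for this $U$ from Proposition 2.5(2). For every pointed descriptive model $(M,x)$,
$$
\begin{aligned}
M,x\models\varphi
&\iff \widehat M_x\sqcup U,\hat x\models\varphi &&\text{by invariance and Lemma 3.4(1)}\\
&\iff T_x\sqcup\Omega_x\sqcup U,\hat x\models\varphi &&\text{by Lemma 3.4(2)}\\
&\iff T_x\sqcup U,\hat x\models\varphi &&\text{by Lemma 3.5, as $\Omega_x$ is descriptive}\\
&\iff T_x,\hat x\models\varphi_j &&\text{by the choice of $j$}\\
&\iff M,x\models\varphi_j^\bullet &&\text{by Proposition 2.6.}
\end{aligned}
$$
Invariance is used only in the first step, where both models are descriptive.

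We did not choose $U$ effectively. However, we can compute the list $\varphi_1^\bullet,\dots,\varphi_m^\bullet$, and it contains a correct formula. While the list has two inequivalent members, find a finite pointed model on which they differ. Evaluate $\varphi$ on it and discard the member that disagrees with $\varphi$. Finite models are descriptive, so no correct formula is discarded. When this process stops, all remaining formulas are equivalent and hence correct. ∎

**Corollary 3.7.** Two MSO formulas that are invariant over descriptive models agree on all of them iff they agree on finite models. Given two such formulas, one can decide whether they agree.

*Proof.* Translate both by Theorem 3.6, then use the finite model property and decidability of the $\mu$-calculus. ∎

## 4. Applications of the compact unfolding

Adding the summand $U$ preserves neither generatedness nor global bisimilarity. In those settings we must instead determine the types of the limit components.

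### 4.1 Well-foundedness as a behavioural property

**Definition 4.1.**

1. *Programs* are given by
$$\beta::=a\mid\chi?\mid\beta;\beta\mid\beta\cup\beta\mid\beta^*,$$
where $a\in\mathit{Act}$ and $\chi$ is a $\mu$-formula. They denote binary relations as in dynamic logic.
2. The sentence $\mathsf{wf}(\beta)$ holds in $M$ if there is no sequence $y_0,y_1,\dots$ with $y_{n+1}\,\beta\,y_n$ for all $n$.
3. The logic $L_\mu^{\mathsf{wf}}$ consists of the Boolean combinations of $\mu$-formulas and sentences $\mathsf{wf}(\beta)$.
4. We write $\mathsf E\chi$ for $\neg\mathsf{wf}(\chi?)$. It says that some state satisfies $\chi$.

This logic is contained in MSO. Programs are MSO-definable, and $\mathsf{wf}(\beta)$ says that there is no non-empty set in which every element has a $\beta$-predecessor.

Over arbitrary models, $\mathsf{wf}(a)$ is not invariant under global bisimilarity, as the two models of Example 2.4 show. Compactness restores invariance.

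**Lemma 4.2.**

1. Globally bisimilar descriptive models satisfy the same sentences $\mathsf{wf}(\beta)$.
2. Bisimilar generated descriptive models are globally bisimilar.

*Proof.*

1. Let $M$ and $M'$ be globally bisimilar, and let $(x_i,a_i)_i$ be a backward path in $M$. The sets $C_i=\{y\in M'\mid x_i\sim y\}$ are non-empty and closed. Put
$$F_n=\Bigl\{\bar y\in\prod_iC_i\ \Bigm|\ y_{i+1}R_{a_i}y_i\text{ for all }i<n\Bigr\}.$$
Each $F_n$ is closed. It is also non-empty: choose $y_n\in C_n$ and match the $n$ transitions from $x_n$ to $x_0$. By compactness the $F_n$ have a common point. So $M'$ has a backward path with the same actions and with pointwise bisimilar states.

   Now suppose that $\mathsf{wf}(\beta)$ fails in $M$. Each step of a violating sequence is witnessed by a finite path. Whether a path witnesses $\beta$ depends only on its actions and on the $\mu$-formulas true at its states.

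   If some witness has length zero, any bisimilar state of $M'$ is $\beta$-related to itself. Otherwise the witnesses concatenate to a backward path, which we transfer to $M'$ as above. In both cases $\mathsf{wf}(\beta)$ fails in $M'$. The converse is symmetric.

2. The states of one model that have a bisimilar partner in the other form a closed set, as a projection of the compact relation $\sim$. This set contains all states reachable from the distinguished one, and so is the whole space. ∎

### 4.2 The types of limit components

Fix $q$. For each $q$-type $\tau$ of pointed models, Proposition 2.6 supplies a $\mu$-formula $\chi_\tau$ that holds at $(M,x)$ iff $T(M,x)$, pointed at its root, has type $\tau$.

**Definition 4.3.**

1. A *segment* $(S,s,t,a)$ is a model $S$ with an entry state $s$, an exit state $t$ and an action $a$. Its *class* consists of $a$ and the $q$-type of $(S,s,t)$.
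2. The product $(S,s,t,a)\cdot(S',s',t',a')$ is $S\sqcup S'$ with one new transition $t'\xrightarrow{a}s$. It has entry $s'$, exit $t$ and action $a'$.
3. The infinite product of segments $(S_i,s_i,t_i,a_i)$, $i\in\mathbb N$, is the unpointed model $\bigsqcup_iS_i$ with new transitions $t_{i+1}\xrightarrow{a_i}s_i$.

Products are associative up to isomorphism. By Proposition 2.5(3), the classes form a finite semigroup $\Sigma$. By the same proposition, all infinite products of segments of one class $e$ have the same $q$-type, which we denote by $e^\omega$.

Let $g(x,a)\in\Sigma$ be the class of $T(M,x)$ with action $a$ and with its root as entry and exit. For each $e\in\Sigma$ there is a program $\beta_e$, independent of $M$, such that $y\,\beta_e\,x$ iff there is a path
$$y=x_n\xrightarrow{a_{n-1}}x_{n-1}\longrightarrow\cdots\xrightarrow{a_0}x_0=x,\qquad n\geq1,$$
with
$$g(x_0,a_0)\cdots g(x_{n-1},a_{n-1})=e.$$
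Indeed, $g(x,a)$ depends only on $a$ and the type $\tau$ of $T(M,x)$. The non-empty words of pairs $(\tau,a)$ with product $e$ form a regular language. Take a regular expression for its reversal and replace each letter $(\tau,a)$ by $a;\chi_\tau?$.

**Lemma 4.4.** Let $M$ be descriptive. Let $\Omega'$ be a union of components of $\Omega(M)$ in which every infinite history occurs. For each $q$-type $\rho$ the following are equivalent:

1. some component of $\Omega'$ has type $\rho$;
2. $M\models\neg\mathsf{wf}(\beta_e)$ for some $e\in\Sigma$ with $e^\omega=\rho$;
3. infinitely many components of $\Omega'$ have type $\rho$.

*Proof.* We first describe the component of a state $u_0=(h,z)$ with $h_i=(x_i,a_i,k_i)$ for all $i$. Its ancestors are the states
$$u_i=(h_ih_{i+1}\cdots,\ z-i),$$
and their clocks show that they are distinct. Let $D_i$ be the set of states reachable from $u_i$. By Remark 3.3, the component is the increasing union of the $D_i$, and $D_i\cong T(M,x_i)$.

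Put $B_0=D_0$ and $B_{i+1}=D_{i+1}\setminus D_i$. We obtain $B_{i+1}$ from $D_{i+1}$ by deleting one of infinitely many identical subtrees attached to its root by the action $a_i$. Hence $B_i\cong T(M,x_i)$ for all $i$. The only transitions between different $B_i$ are $u_{i+1}\xrightarrow{a_i}u_i$. So the component is an infinite product of segments with classes
$$g(x_0,a_0),\ g(x_1,a_1),\ \dots\tag{$\dagger$}$$

(1)⇒(2). Colour each pair $i<j$ by $g(x_i,a_i)\cdots g(x_{j-1},a_{j-1})$. By Ramsey's theorem there are $i_0<i_1<\cdots$ all of whose pairs have one colour $e$. The states $x_{i_n}$ violate $\mathsf{wf}(\beta_e)$. Now apply $(\dagger)$ starting from $u_{i_0}$, which lies in the same component, and group the factors. This shows that the component has type $e^\omega$.

(2)⇒(3). Concatenate the paths witnessing a sequence that violates $\mathsf{wf}(\beta_e)$. This gives a backward path $(x_i,a_i)_i$ that splits into finite blocks, each with product $e$. For each $k\in K$, the history with letters $(x_i,a_i,k)$ occurs in $\Omega'$. By $(\dagger)$ it does so in a component of type $e^\omega$. Histories in one component share a tail, so different values of $k$ give different components.

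(3)⇒(1) is immediate. ∎

### 4.3 Generated models and global bisimulation

**Theorem 4.5.** Let $\varphi(x)$ be an MSO formula.

1. $\varphi$ is invariant under global bisimilarity of descriptive models iff it is equivalent over them to a formula of $L_\mu^{\mathsf{wf}}$.
2. $\varphi$ is invariant over generated descriptive models iff it is equivalent over them to a formula of $L_\mu^{\mathsf{wf}}$.

*Proof.* Both "if" directions follow from Lemma 4.2. For the converses, let $\varphi$ have rank $q$. Let $\Delta$ be the finite set of all formulas $\chi_\tau$, $\mathsf E\chi_\tau$ and $\mathsf{wf}(\beta_e)$ for that rank.

It suffices to show that the truth values of $\Delta$ determine that of $\varphi$ on the class in question. Then $\varphi$ is equivalent to the disjunction of those truth assignments to $\Delta$ that are realized by models of $\varphi$ in the class.

1. By Lemma 3.2, $\varphi$ has the same value on $(M,x)$ and $(\widehat M,\hat x)$. The latter has three kinds of component.

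   - The type of the pointed component $T_x$ is determined by the formulas $\chi_\tau$.
   - The other trees are copies of $T(M,y)$, infinitely many for each $y\in X$. The sentences $\mathsf E\chi_\tau$ determine which types occur among them.
   - By Lemma 4.4 with $\Omega'=\Omega(M)$, the sentences $\mathsf{wf}(\beta_e)$ determine which types occur among the remaining components. Each occurs infinitely often.

   By Proposition 2.5(1), these data determine the $q$-type of $(\widehat M,\hat x)$.

2. By Lemma 3.4(1), $\varphi$ has the same value on the generated models $(M,x)$ and $(\widehat M_x,\hat x)$. The latter is $T_x\sqcup\Omega_x$. By Lemma 3.4(3), Lemma 4.4 applies with $\Omega'=\Omega_x$. So the formulas $\chi_\tau$ and $\mathsf{wf}(\beta_e)$ determine its $q$-type as before. ∎

**Corollary 4.6.** The Janin–Walukiewicz theorem fails over generated descriptive models. Moreover, in Theorem 4.5(1) one cannot replace $L_\mu^{\mathsf{wf}}$ by Boolean combinations of $\mu$-formulas and sentences $\mathsf E\chi$.

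*Proof.* Let $\sigma=\neg\mathsf{wf}\bigl(a;(\mu Z.[a]Z)?\bigr)$. It asserts that there is a backward path of states from which no infinite path starts. The states $0,1,2,\dots$ witness $\sigma$ in the generated model $(W,r)$ of Example 2.3. In a finite model such a path would contain a cycle, so $\sigma$ has no finite model.

A satisfiable $\mu$-formula has a finite model, and the reachable part of that model is generated. This proves the first claim.

For the second, any satisfiable Boolean combination of the stated kind has, in disjunctive normal form, a satisfiable disjunct
$$\chi_0\wedge\bigwedge_{i=1}^n\mathsf E\chi_i\wedge\neg\mathsf E\chi'.$$
For $0\leq i\leq n$, the $\mu$-formula "$\chi_i$ holds and no reachable state satisfies $\chi'$" is then satisfiable. Take a finite generated model of each. Their disjoint union is a finite model of the disjunct. ∎

### 4.4 Converse modalities

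Let $a\mapsto\bar a$ be an involution of $\mathit{Act}$. Call a model *two-way* if $R_{\bar a}=R_a^{-1}$ for all $a$. On such models, bisimilarity is two-way bisimilarity and the $\mu$-calculus is the two-way $\mu$-calculus. We allow $\bar a=a$, so symmetric relations are included.

**Theorem 4.7.** Over two-way descriptive models:

1. an MSO formula is invariant iff it is equivalent to a $\mu$-formula;
2. an MSO formula is invariant under global bisimilarity iff it is equivalent to a Boolean combination of $\mu$-formulas and sentences $\mathsf E\chi$.

*Proof.* Only the "only if" directions need proof. For any model $S$, let $S^s$ be the two-way model with relations $R_a\cup R_{\bar a}^{-1}$. This operation commutes with disjoint unions. Substituting for atomic formulas turns each $\psi$ into a formula $\psi^s$ of the same rank such that $S^s\models\psi$ iff $S\models\psi^s$.

Let $M$ be two-way and descriptive. Passing from $\widehat M$ to $\widehat M^s$ adds at most one successor to each state, namely its predecessor. By Remark 3.3(1), the states with an $\bar a$-predecessor in a given clopen form a clopen set. So $\widehat M^s$ is descriptive. By Lemma 3.4(1), so are $\widehat M_x^s$ and $\Omega_x^s$. Since $M$ is two-way, $\pi$ maps the new transitions to transitions of $M$, and its graph remains a bisimulation.

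1. Choose the representatives in Lemma 3.5 among two-way descriptive models. The resulting $U$ is two-way and absorbs $\Omega_x^s$. As in Theorem 3.6,
$$M,x\models\varphi\iff T_x^s\sqcup U,\hat x\models\varphi\iff T_x^s,\hat x\models\varphi_j\iff M,x\models(\varphi_j^s)^\bullet.$$

2. Invariance gives $M,x\models\varphi$ iff $\widehat M,\hat x\models\varphi^s$. The proof of Theorem 4.5(1) shows that the latter is determined by the truth values of $\Delta$. So $\varphi$ is equivalent to a formula of $L_\mu^{\mathsf{wf}}$. On two-way models the converse of a program $\beta$ is a program $\bar\beta$, and $\neg\mathsf{wf}(\beta)$ is equivalent to $\mathsf E\,\nu Z.\langle\bar\beta\rangle Z$. ∎

### 4.5 Scope of these results

The unfolding preserves metrizability. Theorems 3.6, 4.5 and 4.7 therefore also hold relative to metrizable descriptive models, with metrizable representatives in Lemma 3.5. Two other variants of Theorem 3.6 are false.

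**Proposition 4.8.** Let there be one action. Bisimulation-invariant MSO is not contained in the $\mu$-calculus

1. over descriptive models, if set quantifiers range over clopen sets;
2. over transitive descriptive models, with the standard semantics.

*Proof.* The *height* of a state is the supremum of the lengths of the paths starting there. In a descriptive model, the set $H_n=[a]^n\emptyset$ of states of height less than $n$ is clopen and closed under successors. By compactness, every state of infinite height starts an infinite path. Thus $\mu Z.[a]Z$ defines the states of finite height.

Let $\theta(x)$ say that $x$ has successors of arbitrarily large finite height. This property is bisimulation invariant and has no finite model.

1. Write $y\rightsquigarrow z$ if $z$ lies in every successor-closed clopen that contains $R_a[y]$. We claim that $y$ has infinite height iff $y\rightsquigarrow z\rightsquigarrow z$ for some $z$.

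   If $y$ has finite height $n$, then $R_a[y]\subseteq H_n$. So $\rightsquigarrow$ strictly decreases finite heights, and no such $z$ exists. Otherwise take an infinite path $y=y_0,y_1,\dots$ and a cluster point $z$ of it. Clearly $y\rightsquigarrow z$. If $U\supseteq R_a[z]$ is clopen and closed under successors, then the neighbourhood $[a]U$ of $z$ contains some $y_n$. So $U$ contains all later $y_k$, and hence $z$. This proves the claim.

   Finite height is therefore definable with clopen quantifiers. Moreover, $\theta(x)$ fails iff the finite-height successors of $x$ are the trace of a clopen on $R_a[x]$. Indeed, if their heights are bounded, some $H_n$ is such a clopen. Conversely, such a trace is compact and is covered by the increasing open sets $H_n$.

   So $\theta$ is definable with clopen quantifiers. It holds at $(W,r)$, and by the finite model property it is equivalent to no $\mu$-formula.

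2. In a transitive descriptive model, $\theta(x)$ holds iff $R_a[x]$ contains a backward path of states of finite height. Heights increase strictly along such a path, which gives one direction. Conversely, $\theta(x)$ and transitivity give, for each $n$, a path $y_n\to\cdots\to y_0$ with
$$y_i\in R_a[x]\cap(H_{i+1}\setminus H_i).$$
These sets are compact, so there is a backward path through all of them. Hence $\theta$ is MSO-definable on this class.

   It holds at $\omega$ in the transitive descriptive model on $\omega+1$ with transitions $m\to n$ for $n<m$, and $\omega\to\omega$. But a $\mu$-formula with a transitive model has a finite transitive model. To see this, replace $a$ by $a;a^*$ in its modalities, take a finite model of the result, and close its relation transitively. ∎

## 5. Related work

Bezhanishvili & Henke [2] prove the van Benthem theorem for descriptive models, and theirs is the work closest to ours. They introduce the descriptive unravelling, which Henke [8] also describes by finite and infinite paths. Definition 3.1 combines that idea with the $\omega$-expansion of [9]. Its limit part is familiar in topological dynamics as the product of a natural extension with an odometer.

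Janin & Walukiewicz [9] supply the automata theory that we use, through Proposition 2.6. Venema [19] gives a modular account of their proof.

Rosen [14] pads models with disjoint copies in order to hide differences from first-order logic, and the proof in [2] generalizes his. Lemma 3.5 uses the same device for second-order types. The analysis in Lemma 4.4 combines Shelah's composition method [15] with the Ramsey argument of Büchi [5].

Colcombet, Doumane & Kuperberg [6] prove the Janin–Walukiewicz theorem in the finite. Applied to a formula that is invariant over descriptive models, their theorem yields a $\mu$-formula that agrees with it on finite models. Agreement on all descriptive models needs a separate argument, as Corollary 4.6 and Proposition 4.8 illustrate. Our proofs do not use [6].

Pflueger, Marti & Kostylev [13] show that, over finite structures, the two-way $\mu$-calculus is the two-way invariant fragment of parameter-free monadic least fixed-point logic. Theorem 4.7 treats all of MSO, but over descriptive models. It does not settle the finite two-way problem for MSO.

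Dawar & Otto [7] study characterization theorems over special classes of frames. They show that restricting the class can require new modalities, as it does in Theorem 4.5.

The sentences $\neg\mathsf{wf}(\beta)$ are a global, backward form of Streett's repeat operator [16]. The relation $\rightsquigarrow$ is a variant of Venema's topo-reachability [18]. Fixed points on descriptive frames also have a semantics in terms of clopen pre-fixed points [3], which we have not considered.

## 6. Conclusions

The modal $\mu$-calculus is the bisimulation-invariant fragment of MSO over descriptive models, with or without converse modalities. Compactness forces limit states into the unfolding of any model with an infinite path, but a disjoint summand hides them from any given formula. For generated models and for global bisimulation they cannot be hidden. Their entire contribution is then captured by the well-foundedness of regular programs.

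We have not determined whether satisfiability of $L_\mu^{\mathsf{wf}}$ over descriptive models is decidable, nor what the invariant fragments are in the two settings of Proposition 4.8.

## References

[1] N. Bezhanishvili, G. Fontaine and Y. Venema. Vietoris bisimulations. *Journal of Logic and Computation* 20, 2010.

[2] N. Bezhanishvili and T. Henke. A model-theoretic approach to descriptive general frames: the van Benthem characterisation theorem. *Journal of Logic and Computation* 30, 2020. ILLC preprint PP-2020-11.

[3] N. Bezhanishvili and I. Hodkinson. Sahlqvist theorem for modal fixed point logic. *Theoretical Computer Science* 424, 2012.

[4] P. Blackburn, M. de Rijke and Y. Venema. *Modal Logic*. Cambridge University Press, 2001.

[5] J. R. Büchi. On a decision method in restricted second order arithmetic. In *Logic, Methodology and Philosophy of Science*. Stanford University Press, 1962.

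[6] T. Colcombet, A. Doumane and D. Kuperberg. Tree algebras and bisimulation-invariant MSO on finite graphs. In *ICALP*, 2025. arXiv:2407.12677.

[7] A. Dawar and M. Otto. Modal characterisation theorems over special classes of frames. *Annals of Pure and Applied Logic* 161, 2009.

[8] T. Henke. *The van Benthem Characterisation Theorem for Descriptive Models*. MSc thesis, University of Amsterdam, MoL-2019-12, 2019.

[9] D. Janin and I. Walukiewicz. On the expressive completeness of the propositional mu-calculus with respect to monadic second order logic. In *CONCUR*, LNCS 1119, 1996.

[10] D. Kozen. A finite model theorem for the propositional $\mu$-calculus. *Studia Logica* 47, 1988.

[11] C. Kupke, A. Kurz and Y. Venema. Stone coalgebras. *Theoretical Computer Science* 327, 2004.

[12] J. A. Makowsky. Algorithmic uses of the Feferman–Vaught theorem. *Annals of Pure and Applied Logic* 126, 2004.

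[13] M. Pflueger, J. Marti and E. V. Kostylev. A characterisation theorem for two-way bisimulation-invariant monadic least fixpoint logic over finite structures. In *LICS*, 2024.

[14] E. Rosen. Modal logic over finite structures. *Journal of Logic, Language and Information* 6, 1997.

[15] S. Shelah. The monadic theory of order. *Annals of Mathematics* 102, 1975.

[16] R. S. Streett. Propositional dynamic logic of looping and converse is elementarily decidable. *Information and Control* 54, 1982.

[17] R. S. Streett and E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Information and Computation* 81, 1989.

[18] Y. Venema. A dual characterization of subdirectly irreducible BAOs. *Studia Logica* 77, 2004.

[19] Y. Venema. Expressiveness modulo bisimilarity: a coalgebraic perspective. In *Johan van Benthem on Logic and Information Dynamics*. Springer, 2014.
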